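\documentclass[leqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz-cd}
\usepackage[margin=1.5in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{chunk}[theorem]{}

\newcommand{\thick}[2]{\operatorname{\mathsf{Thick}}_{#1}#2}
\newcommand{\catd}[1]{\mathsf{D}(#1)}
\newcommand{\catdbf}[1]{\mathsf{D_{b}^{f}}(#1)}
\newcommand{\catdbfl}[1]{\mathsf{D_{b}^{fl}}(#1)}
\newcommand{\gdim}[2]{\operatorname{Gdim}_{#1}#2}
\newcommand{\h}[2]{\operatorname{H}_{#1}(#2)}
\newcommand{\Hom}[3]{\operatorname{Hom}_{#1}(#2,#3)}
\newcommand{\rhom}[3]{\operatorname{\mathsf{R}Hom}_{#1}(#2,#3)}
\newcommand{\kos}[1]{#1/\!/\underline{x}}

\title[Quasi-Gorenstein morphisms and virtual G smallness]{A short proof that virtual G smallness detects quasi-Gorenstein morphisms}
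\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 13B10, 13D09, 13H10, 16E45}
\keywords{dg-algebra, quasi-Gorenstein, semidualizing dg-module, virtually G small}

\begin{document}

\begin{abstract}
Nason, Soto Levins, and Watson characterized quasi-Gorenstein morphisms of commutative local dg-algebras by the virtual G smallness of dg-modules with finite length homology. We give a short, self-contained proof, which compares two duals of a single dg-module and then cancels a positive integer. The proof also removes their hypothesis on the degree zero part of the target.
\end{abstract}
\maketitle

\section{Introduction}

Quasi-Gorenstein homomorphisms of local rings go back to Avramov and Foxby \cite{AF}, who showed that the Gorenstein property ascends and descends along them. Nason, Soto Levins, and Watson \cite{NSW} carried the notion over to dg-algebras. The main theorem of their paper on these morphisms, \cite[Theorem 1.1]{NSW}, is a Gorenstein counterpart of the description of complete intersection maps by proxy smallness in \cite{BILP}.

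In this paper we give a simpler proof of that theorem. It is the equivalence of (1) and (2) below, which is proved in \cite{NSW} under the additional hypothesis that $S_{0}$ is a noetherian local ring.

\begin{theorem*}[Theorem \ref{T_Main}] For a morphism of dg-algebras $\varphi\colon R\rightarrow S$ such that $\gdim{R}{S}<\infty$, the following conditions are equivalent.
\begin{enumerate}
    \item $\varphi$ is quasi-Gorenstein.
    \item If a dg $S$-module $M$ has homology of finite total length and $\gdim{R}{M}<\infty$, then $M$ is virtually G small over $S$.
\end{enumerate}
\end{theorem*}

Set $C=\rhom{R}{S}{R}$. The point is to deduce from (2) that $C$ is a shift of $S$. The proof in \cite{NSW} rests on a dg version of a theorem of Dwyer, Greenlees, and Iyengar \cite[Theorem 6.2]{DGI}, a criterion for finite projective dimension that is proved with Poincar\'e series and minimal resolutions. The criterion is applied over $S$ and again over a Koszul dg-algebra, and a further computation with Poincar\'e series brings the conclusion back to $S$. One can shorten this by applying the criterion to $C$ itself, compare \cite[Remark 4.7]{NSW}, but the difficulty then remains inside the criterion.

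Our argument replaces the criterion. Condition (2) provides a nonzero dg-module $X$, finitely built from $C$, that is reflexive for both of the dualities $(-)^{*}=\rhom{S}{-}{S}$ and $(-)^{\dagger}=\rhom{S}{-}{C}$. Its two duals are related by natural morphisms
\[C^{*}\otimes_{S}^{\mathsf{L}} X^{\dagger}\longrightarrow X^{*} \quad\quad\text{and}\quad\quad X^{*}\otimes_{S}^{\mathsf{L}} C\longrightarrow X^{\dagger},\]
and both become isomorphisms after tensoring with the residue field. Writing $b$ for the total Betti number, we get
\[b(X^{\dagger})=b(C^{*})\,b(X^{\dagger})\,b(C).\]
Since $b(X^{\dagger})$ is a positive integer, $b(C)=1$, and so $C$ is a shift of $S$. This uses no Poincar\'e or Bass series, no minimal resolutions, no test for finite projective dimension, and no auxiliary dg-algebra. We take for granted only Nakayama's lemma and the formalism of derived Hom and tensor products, for which see \cite{Yekutieli}.

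Several ideas are borrowed. The dg-module to which we apply (2) is, up to a shift, the one used in \cite{NSW}. Extracting information about $C$ from a reflexive object that it finitely builds is the idea of \cite[Theorem 6.2]{DGI}. Testing an evaluation morphism through its $C$-dual is a familiar device for semidualizing complexes; see Frankild, Sather-Wagstaff, and Taylor \cite[Section 3]{FST}. Finally, over a ring, the case where $C$ itself has finite Gorenstein dimension is due to Christensen \cite[8.3]{Christensen}; see also \cite[Section 5]{ATY}.

Section \ref{S_Background} fixes notation and records two elementary facts about the residue field. Section \ref{S_Reflexivity} expresses Gorenstein dimension over $R$ in terms of $C$, and Section \ref{S_VirtuallyGSmall} contains the argument above. Our conventions are those of \cite{NSW}.

\begin{setup} Every dg-algebra $S$ is nonnegatively graded and strongly graded-commutative, the ring $\h{0}{S}$ is noetherian and local, and $\h{}{S}$ is a finitely generated $\h{0}{S}$-module. Morphisms of dg-algebras are assumed to induce local homomorphisms on $\operatorname{H}_{0}$.
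\end{setup}

\section{Background} \label{S_Background}
In this section we collect definitions and elementary facts. Throughout the paper $S$ is a dg-algebra and $k$ is the residue field of $\h{0}{S}$. Inside the derived category $\catd{S}$, the dg-modules whose total homology is finitely generated over $\h{0}{S}$ form the subcategory $\catdbf{S}$, and those whose total homology has finite length form $\catdbfl{S}$. A dg-module is called nonzero if its homology is nonzero. The symbol $\simeq$ denotes an isomorphism in $\catd{S}$, and $\otimes$ always means $\otimes_{S}^{\mathsf{L}}$.

\begin{chunk} \label{C_Thick} A full triangulated subcategory of $\catd{S}$ is \textit{thick} if it is closed under direct summands, and $\thick{S}{M}$ denotes the smallest one containing $M$. The subcategories $\catdbf{S}$ and $\catdbfl{S}$ are thick. So is the preimage of a thick subcategory under an exact functor, and so is the subcategory on which a morphism of exact functors is invertible.
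\end{chunk}

\begin{chunk} Let $C$ and $M$ be in $\catdbf{S}$. When $C$ is understood, we write
\[M^{*}=\rhom{S}{M}{S}\quad\quad\text{and}\quad\quad M^{\dagger}=\rhom{S}{M}{C}.\]
We call $M$ \textit{$C$-reflexive} if $M^{\dagger}$ is in $\catdbf{S}$ and the biduality morphism $\delta^{C}_{M}\colon M\rightarrow M^{\dagger\dagger}$ is an isomorphism. This condition does not change when $C$ is shifted. By definition \cite[Definition 1.1]{HYZ}, the inequality $\gdim{S}{M}<\infty$ means that $M$ is in $\catdbf{S}$ and is $S$-reflexive.

The dg-module $C$ is \textit{semidualizing} if $S$ is $C$-reflexive, that is, if the homothety morphism $\chi\colon S\rightarrow \rhom{S}{C}{C}=C^{\dagger}$ is an isomorphism. Such a $C$ is nonzero.
\end{chunk}

\begin{chunk} \label{C_Betti} For any $M$ in $\catd{S}$, the \textit{total Betti number} of $M$ is the cardinal
\[b(M)=\dim_{k}\h{}{k\otimes M}.\]
It is finite when $M$ is in $\thick{S}{S}$, because $b(S)=1$. Being a complex of $k$-vector spaces, $k\otimes M$ is isomorphic in $\catd{S}$ to a direct sum of $b(M)$ shifts of $k$. Tensoring this decomposition with any $N$ in $\catd{S}$ gives
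\[b(M\otimes N)=b(M)\,b(N).\]
\end{chunk}

The next lemma is well known; we include the proof.
\begin{lemma} \label{L_ResidueField} Let $M$ be a nonzero dg-module in $\catdbf{S}$.
\begin{enumerate}
    \item If $M$ is in $\catdbfl{S}$, then $\rhom{S}{k}{M}$ is nonzero.
    \item One has $b(M)\geq 1$. If $b(M)=1$, then $M$ is isomorphic to a shift of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ and $i$ be the highest and lowest degrees in which $M$ has homology. As $S$ is nonnegatively graded, soft truncation gives morphisms $\Sigma^{s}\h{s}{M}\rightarrow M$ and $M\rightarrow\Sigma^{i}\h{i}{M}$ in $\catd{S}$ that induce the identity on $\operatorname{H}_{s}$ and on $\operatorname{H}_{i}$, respectively.

For (1), the module $\h{s}{M}$ contains a copy of $k$, and the resulting morphism $\Sigma^{s}k\rightarrow M$ is nonzero in homology.

For (2), Nakayama's lemma gives a surjection $\h{i}{M}\rightarrow k$. Choosing a preimage of $1$, we obtain morphisms $\Sigma^{i}S\xrightarrow{\sigma} M\rightarrow \Sigma^{i}k$ whose composition is the shifted augmentation. This composition becomes split injective after applying $k\otimes -$, so $\h{}{k\otimes\sigma}$ is injective and $b(M)\geq 1$. If $b(M)=1$, then $\h{}{k\otimes\sigma}$ is bijective. The cone of $\sigma$ is then an object of $\catdbf{S}$ with total Betti number zero, so it is zero by the inequality just proved.
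\end{proof}

\section{Quasi-Gorenstein morphisms and reflexivity} \label{S_Reflexivity}
In this section we translate the conditions over $R$ in the main theorem into conditions over $S$. We start with \cite[Definition 3.1]{NSW}.

\begin{definition} A morphism of dg-algebras $R\rightarrow S$ is \textit{quasi-Gorenstein} if $\gdim{R}{S}<\infty$ and $\rhom{R}{S}{R}\simeq\Sigma^{n}S$ in $\catd{S}$ for some integer $n$.
\end{definition}

For rings, the next lemma is contained in \cite[Section 6]{Christensen}.
\begin{lemma} \label{L_ChangeOfRings} Let $R\rightarrow S$ be a morphism of dg-algebras such that $\gdim{R}{S}<\infty$, and set $C=\rhom{R}{S}{R}$. A dg-module $M$ in $\catdbf{S}$ satisfies $\gdim{R}{M}<\infty$ if and only if it is $C$-reflexive. In particular, $C$ is semidualizing.
\end{lemma}

\begin{proof}
Since $S$ is in $\catdbf{R}$, the ring $\h{0}{S}$ is module finite over $\h{0}{R}$. Hence a dg $S$-module is in $\catdbf{S}$ exactly when it is in $\catdbf{R}$; in particular, $C$ is in $\catdbf{S}$.

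Take a K-injective resolution $R\rightarrow I$ over $R$, so that $C=\Hom{R}{S}{I}$. For every dg $S$-module $N$, evaluation at $1$ gives a natural isomorphism
\[\Hom{S}{N}{C}\cong\Hom{R}{N}{I}.\]
Thus $C$ is K-injective over $S$, and $M^{\dagger}$ is identified with $\rhom{R}{M}{R}$. Applied twice, the isomorphism identifies $\delta^{C}_{M}$ with the biduality morphism of $M$ over $R$, as each sends $m$ to evaluation at $m$. This proves the equivalence, and the last assertion is the case $M=S$.
\end{proof}

\begin{lemma} \label{L_BuiltFromC} Let $C$ be a semidualizing dg $S$-module and let $X$ be in $\thick{S}{C}$. Then the following hold.
\begin{enumerate}
    \item $X^{\dagger}$ is in $\thick{S}{S}$.
    \item $X$ is $C$-reflexive.
    \item Composition of homomorphisms gives an isomorphism $C^{*}\otimes X^{\dagger}\rightarrow X^{*}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{C_Thick} each condition defines a thick subcategory, so we may assume $X=C$. Now $\chi\colon S\rightarrow C^{\dagger}$ is an isomorphism, which gives (1). It also gives (2) and (3), because the compositions
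\[C\xrightarrow{\ \delta^{C}_{C}\ } C^{\dagger\dagger}\xrightarrow{\ \chi^{\dagger}\ } S^{\dagger}= C \quad\quad\text{and}\quad\quad C^{*}= C^{*}\otimes S\xrightarrow{\ C^{*}\otimes\chi\ } C^{*}\otimes C^{\dagger}\longrightarrow C^{*}\]
are identity morphisms.
\end{proof}

\section{Virtually G small dg-modules} \label{S_VirtuallyGSmall}
In this section we prove the main theorem. The following notion originates in \cite[Section 6]{DGI}.

\begin{definition} A dg-module $M$ in $\catdbf{S}$ is \textit{virtually G small} if $M\simeq 0$ or $\thick{S}{M}$ contains a nonzero dg-module $X$ with $\gdim{S}{X}<\infty$.
\end{definition}

The requirement that $X$ be nonzero is implicit in \cite[Definition 4.1]{NSW}; without it every $M$ would qualify.

\begin{chunk} \label{C_Koszul} Let $M$ be a nonzero dg-module in $\catdbf{S}$ and let $x$ be in the maximal ideal of $\h{0}{S}$. Write $M/\!/x$ for the cone of multiplication by $x$ on $M$. Ignoring degrees, there is an exact sequence of $\h{0}{S}$-modules
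\[0\longrightarrow \h{}{M}/x\h{}{M}\longrightarrow \h{}{M/\!/x}\longrightarrow (0:_{\h{}{M}}x)\longrightarrow 0.\]
So $\h{}{M/\!/x}$ is finitely generated, is nonzero by Nakayama's lemma, and is supported in $\operatorname{Supp}\h{}{M}\cap V(x)$. Iterating along a system of parameters $\underline{x}$ of $\h{0}{S}$ produces a nonzero dg-module $\kos{M}$ that lies in both $\thick{S}{M}$ and $\catdbfl{S}$.
\end{chunk}

The statement of the next result is covered by \cite[Theorem 6.2]{DGI} when $S$ is a ring, and by \cite[Proposition 4.5]{NSW} when $S_{0}$ is a noetherian local ring. The simplification lies in its proof.
\begin{proposition} \label{P_Key} Let $C$ be a semidualizing dg $S$-module. If $\thick{S}{C}$ contains a nonzero dg-module $X\in\catdbfl{S}$ with $\gdim{S}{X}<\infty$, then $C$ is isomorphic to a shift of $S$.
\end{proposition}

\begin{proof}
Let $e\colon X\otimes X^{*}\rightarrow S$ be evaluation, and let $\theta\colon X^{*}\otimes C\rightarrow X^{\dagger}$ be adjoint to $e\otimes C\colon X\otimes X^{*}\otimes C\rightarrow C$. Consider the diagram
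\[\begin{tikzcd}[column sep=large]
X \arrow[r, "\delta^{S}_{X}"] \arrow[d, "\delta^{C}_{X}"'] & \rhom{S}{X^{*}}{S} \arrow[r, "\chi_{*}"] & \rhom{S}{X^{*}}{C^{\dagger}} \arrow[d, "\text{adjunction}"] \\
X^{\dagger\dagger} \arrow[rr, "\theta^{\dagger}"] & & (X^{*}\otimes C)^{\dagger}
\end{tikzcd}\]
It commutes because both paths are adjoint to $e\otimes C$; on elements, both send $x$ to the map $f\otimes c\mapsto(-1)^{|x||f|}f(x)c$. The morphisms $\delta^{S}_{X}$ and $\chi$ are isomorphisms by hypothesis, and $\delta^{C}_{X}$ is one by Lemma \ref{L_BuiltFromC}(2). Hence $\theta^{\dagger}$ is an isomorphism, and so the cone $Z$ of $\theta$ satisfies $Z^{\dagger}\simeq 0$.

For any $N$ in $\catd{S}$, adjunction and \ref{C_Betti} show that
\[\rhom{S}{k}{N^{\dagger}}\simeq(k\otimes N)^{\dagger}\quad\text{is a product of $b(N)$ shifts of $k^{\dagger}$.}\]
For $N=X^{\dagger}$ the left side is $\rhom{S}{k}{X}$, which is nonzero by Lemma \ref{L_ResidueField}(1). Thus $k^{\dagger}$ is nonzero and $b(X^{\dagger})\neq 0$. For $N=Z$ the left side is zero, so $b(Z)=0$; in other words, $k\otimes\theta$ is an isomorphism. This gives the first equality below, and Lemma \ref{L_BuiltFromC}(3) and \ref{C_Betti} give the second:
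\[b(X^{\dagger}) = b(X^{*}\otimes C) = b(C^{*})\,b(X^{\dagger})\,b(C).\]
The number $b(X^{\dagger})$ is nonzero, and it is finite by Lemma \ref{L_BuiltFromC}(1). Therefore $b(C)=1$, and Lemma \ref{L_ResidueField}(2) finishes the proof.
\end{proof}

We can now prove the theorem from the introduction. Condition (3) records that one dg-module suffices as a test.
\begin{theorem} \label{T_Main} Let $\varphi\colon R\rightarrow S$ be a morphism of dg-algebras such that $\gdim{R}{S}<\infty$, set $C=\rhom{R}{S}{R}$, and fix a system of parameters $\underline{x}$ of $\h{0}{S}$. The following conditions are equivalent.
\begin{enumerate}
    \item $\varphi$ is quasi-Gorenstein.
    \item Each $M$ in $\catdbfl{S}$ with $\gdim{R}{M}<\infty$ is virtually G small over $S$.
    \item $\kos{C}$ is virtually G small over $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{L_ChangeOfRings} the dg-module $C$ is semidualizing, and by \ref{C_Koszul} the dg-module $\kos{C}$ is nonzero and lies in both $\thick{S}{C}$ and $\catdbfl{S}$.

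Assume (1) and let $M$ be as in (2). Then $M$ is $C$-reflexive by Lemma \ref{L_ChangeOfRings}. As $C$ is a shift of $S$, this says $\gdim{S}{M}<\infty$, and so $M$ is virtually G small.

Assume (2). Lemma \ref{L_BuiltFromC}(2) and Lemma \ref{L_ChangeOfRings} give $\gdim{R}{(\kos{C})}<\infty$, so (3) holds.

Assume (3), and choose a nonzero $X$ in $\thick{S}{(\kos{C})}$ with $\gdim{S}{X}<\infty$. Then $X$ also lies in both $\thick{S}{C}$ and $\catdbfl{S}$. By Proposition \ref{P_Key}, $C$ is isomorphic to a shift of $S$, which is (1).
\end{proof}

\end{document}
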